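\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\V}{\operatorname{Var}}
\newcommand{\bphi}{\bar\varphi}

\title{Component counts in the random connection model:\\ a short proof of the central limit theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Last, Nestmann and Schulte proved that in the stationary random connection model the number of components of a given order and the total number of finite components are asymptotically normal. For the former they also obtained a Berry--Esseen bound, under an additional decay condition on the connection function. We give a short, self-contained proof of these three results. Two applications of inclusion--exclusion bound the logarithmic derivative of the moment generating function near the origin, and one application of the Cauchy--Schwarz inequality bounds the variance from below. The Berry--Esseen bound then holds for every integrable connection function and every Borel window of positive finite volume.
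\end{abstract}

\noindent\textbf{Key words:} Random connection model, component count, central limit theorem, Berry--Esseen bound, Mecke equation, Kirkwood--Salsburg equations

\smallskip
\noindent\textbf{MSC 2020 subject classifications:} 60D05, 60F05, 05C80, 60G55

\section{Introduction}

The \emph{random connection model} (RCM) is a basic model for a network in which the chance of a link depends on the positions of its two ends. It contains the random geometric graph \cite{Pen03} as a special case, and the study of its components goes back to \cite{Pen91}.

Let $\eta$ be a Poisson process on $\R^d$ with intensity measure $\lambda=\beta\lambda_d$, where $\beta>0$ and $\lambda_d$ is Lebesgue measure. Let $\varphi\colon\R^d\to[0,1]$ be measurable and even. Given $\eta$, join distinct points $x,y\in\eta$ with probability $\varphi(x-y)$, independently for different pairs, and call the resulting graph $\Gamma$. Our only assumption is that the mean degree satisfies
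\[
0<m:=\beta\int\varphi(x)\,dx<\infty .
\]
For $k\in\N$ and a Borel set $W$, let $\eta_k(W)$ count the components of $\Gamma$ that have $k$ vertices and whose lexicographically smallest vertex lies in $W$. We write $N$ for a standard normal random variable, $\widehat X:=(X-\E X)/\sqrt{\V X}$, and $d_K(X,N):=\sup_t|\BP(X\le t)-\BP(N\le t)|$.

\begin{theorem}\label{t1}
For each $k\in\N$ there is a constant $c$, depending only on $k$, $\beta$ and $\varphi$, such that
\[
d_K\big(\widehat{\eta_k(W)},N\big)\le c\,\lambda_d(W)^{-1/2}
\]
for all Borel sets $W\subset\R^d$ with $0<\lambda_d(W)<\infty$.
\end{theorem}

This contains Theorems 1.1 and 1.2 of Last, Nestmann and Schulte \cite{LNS}. The first of these is the central limit theorem for convex bodies $W$ whose inradius $r(W)$ tends to infinity. The second is the above bound for convex bodies of large inradius, under the extra condition that $\varphi(x)\le\tilde\varphi(|x|)$ for a decreasing function $\tilde\varphi$ with $\int\tilde\varphi(|x|)^{1/3}dx<\infty$. We do not know of an earlier proof of the rate without such a condition. Special cases of the central limit theorem are due to van de Brug and Meester \cite{BM}.

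The remaining main result of \cite{LNS}, Theorem 1.3 there, concerns the number $\bar\eta(W)$ of finite components with all vertices in $W$.

\begin{theorem}\label{t2}
Let $W$ run through convex bodies with $r(W)\to\infty$. Then $\V\bar\eta(W)/\lambda_d(W)$ has a limit in $(0,\infty)$, and $\widehat{\bar\eta(W)}$ converges in distribution to $N$.
\end{theorem}

The proofs in \cite{LNS} encode the edges as marks of the Poisson points, extend second order Poincar\'e inequalities to this setting, and estimate fourth moments of difference operators along paths. Can and Trinh \cite{CT} derive central limit theorems for component counts in growing cubes, without rates, from a general theorem on weakly stabilizing functionals. Their proof uses the encoding and the variance representation of \cite{LNS}. Sharper second order Poincar\'e inequalities are now available \cite{TY}, and subgraph counts have been treated by cumulants \cite{HHO,LiuP}.

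None of these tools is used here. From the literature we take only the Mecke equation, the thinning property of Poisson processes and Esseen's smoothing inequality, each stated below. The ideas come from the statistical mechanics of repulsive gases. The key step, Lemma \ref{l:key}, adapts the contraction argument for the Kirkwood--Salsburg equations; see \cite[Section 4.2]{Ruelle}, and \cite{Jansen} for a point process version. The passage from a zero-free generating function to a normal limit is classical \cite{IS,LPRS}. Our lower variance bound is an analogue of Ginibre's inequality \cite{Ginibre}; see \cite{DF} for a related argument for Gibbs processes. The reduction of Theorem \ref{t2} to components of bounded order follows \cite[Section 9]{LNS}, but an exact variance formula replaces the Poincar\'e inequality used there. We do not reprove the general inequalities of \cite{LNS} for edge-marked processes, or their rates in the Wasserstein distance.

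Section \ref{s:pre} contains notation and a Mecke equation for components. The lower variance bound is in Section \ref{s:var}. Theorem \ref{t1} is proved in Section \ref{s:normal} and Theorem \ref{t2} in Section \ref{s:total}, both for general weighted counts.

\section{Preliminaries}\label{s:pre}

We write $\Gamma(\zeta)$ for the random graph built by the above rule on a vertex set $\zeta$, and $\Gamma-A$ for $\Gamma$ with the vertices in $A$ deleted. For countable $A,B\subset\R^d$ put
\[
\bphi(A,B):=\prod_{x\in A}\prod_{y\in B}(1-\varphi(x-y)),\qquad
\varphi(A,B):=1-\bphi(A,B)\le\sum_{x\in A}\sum_{y\in B}\varphi(x-y).
\]
Braces around single points are omitted. Given a finite set $A\subset\R^d$, we extend $\Gamma$ to $\Gamma(\eta\cup A)$ and let $\partial A$ be the set of points of $\eta$ with a neighbour in $A$. Thus $\BP(\partial A=\emptyset\mid\Gamma)=\bphi(A,\eta)$. By the thinning property \cite[Chapter 5]{LP}, $\partial A$ and $\eta\setminus\partial A$ are independent Poisson processes, and $\partial A$ has intensity measure $\varphi(A,y)\lambda(dy)$. This measure has mass at most $m|A|$, so that
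\[
p(A):=\BP(\partial A=\emptyset)=\E\bphi(A,\eta)\ge e^{-m|A|}.
\]
The Mecke equation \cite[Theorem 4.4]{LP}, applied after conditioning on $\eta$, says that
\begin{equation}\label{mecke}
\E\sideset{}{^{\ne}}\sum_{y\in\eta^n}h\big(y,\Gamma(\eta\cup A)\big)
=\int\E h\big(y,\Gamma(\eta\cup A\cup\{y_1,\dots,y_n\})\big)\,\lambda^n(dy).
\end{equation}
Here $\ne$ indicates tuples with distinct entries. The measurable function $h$, here and below, is non-negative or absolutely integrable.

Let $\bC$ be the space of finite connected graphs with vertices in $\R^d$. For $C\in\bC$ we also write $C$ for its vertex set, $|C|$ for its order and $\min C$ for its lexicographic minimum. \emph{Sums and products indexed by $C$ or $C_i$ run over the finite components of $\Gamma$.} Define a measure $\nu$ on $\bC$ by
\[
\int h\,d\nu:=\sum_{n\ge1}\frac1{n!}\int\E\big[\I\{\Gamma(\{y_1,\dots,y_n\})\in\bC\}\,h(\Gamma(\{y_1,\dots,y_n\}))\big]\,\lambda^n(dy).
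\]

\begin{lemma}\label{l:mecke}
Let $j\in\N$ and write $U:=C_1\cup\dots\cup C_j$. Then
\[
\E\sideset{}{^{\ne}}\sum_{C_1,\dots,C_j}h(C_1,\dots,C_j,\Gamma-U)
=\int\prod_{i<l}\bphi(C_i,C_l)\;\E\big[\bphi(U,\eta)\,h(C_1,\dots,C_j,\Gamma)\big]\,d\nu^j .
\]
\end{lemma}

\begin{proof}
Fix the orders $n_1,\dots,n_j$ of the components, list their vertices in all $n_1!\cdots n_j!$ ways, and apply \eqref{mecke}. The $j$ blocks of added points are components exactly when each block is connected, no edge joins two blocks, and no edge joins a block to $\eta$. Given $\eta$, these three conditions and the remaining graph $\Gamma(\eta)$ involve disjoint sets of independent edges. Summing over $n_1,\dots,n_j$ gives the formula.
\end{proof}

In particular $\E\sum_Ch(C)=\int h\,d\rho$, where $\rho(dC):=p(C)\nu(dC)$. The restriction $\nu_k$ of $\nu$ to $\{|C|\le k\}$ satisfies $\nu_k\le e^{km}\rho$. Hence, with $b_k:=me^{km}$,
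\begin{equation}\label{contact}
\int\varphi(A,C)\,\nu_k(dC)\le e^{km}\,\E\sum_{y\in\eta}\varphi(A,y)\le b_k|A|.
\end{equation}
Taking $\min C$ as an integration variable in the definition of $\nu$ shows that
\begin{equation}\label{root}
\int h\,d\rho=\iint h(C+x)\,dx\,\rho_0(dC)
\end{equation}
for a measure $\rho_0$ concentrated on $\{\min C=0\}$. The choice $h(C)=|C\cap[0,1]^d|$ gives $\int|C|\,\rho_0(dC)\le\beta$. Also $\rho_0(|C|=k)>0$ for each $k$, because $p>0$ and $\int\prod_{i<k}\varphi(y_{i+1}-y_i)\,\lambda^k(dy)>0$.

A \emph{score} is a measurable function $f\colon\bC\to[-1,1]$ for which there is a Borel set $W$ of finite volume with $f(C)=0$ whenever $C\cap W=\emptyset$. It has \emph{order $k$} if it vanishes for $|C|>k$. We study
\[
S_f=S_f(\Gamma):=\sum_Cf(C).
\]
At most $\eta(W)$ terms are non-zero. So $S_f$ has all exponential moments, and $\int|f|\,d\rho\le\lambda(W)$.

\section{A lower bound for the variance}\label{s:var}

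\begin{proposition}\label{p:lower}
For every score $f$ and every $k\in\N$,
\[
\V S_f\ge\frac1{1+kb_k}\int_{\{|C|\le k\}}f^2\,d\rho .
\]
\end{proposition}

\begin{proof}
Let $h:=f\I\{|C|\le k\}$ and
\[
T=T(\Gamma):=S_h(\Gamma)-\int h(C)\bphi(C,\eta)\,\nu(dC).
\]
The integral is bounded in modulus by $e^{km}\lambda(W)$. Write $\Gamma\sqcup C$ for $\Gamma$ with $C$ added as a separate component. For $G\in\{1,S_f,T\}$, Lemma \ref{l:mecke} with $j=1$ gives
\[
\E[TG]=\int h(C)\,\E\big[\bphi(C,\eta)\big(G(\Gamma\sqcup C)-G(\Gamma)\big)\big]\,\nu(dC).
\]
The first two choices yield $\E T=0$ and $\E[TS_f]=\int h^2d\rho$. For the third we have
\[
T(\Gamma\sqcup C)-T(\Gamma)=h(C)+\int h(C')\bphi(C',\eta)\varphi(C,C')\,\nu(dC').
\]
Using $2h(C)h(C')\le h(C)^2+h(C')^2$, symmetry, $\bphi\le1$ and \eqref{contact}, we get
\begin{align*}
\E T^2&=\int h^2d\rho+\iint h(C)h(C')\,\E[\bphi(C,\eta)\bphi(C',\eta)]\,\varphi(C,C')\,\nu_k(dC')\,\nu_k(dC)\\
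&\le\int h^2d\rho+\iint h(C)^2p(C)\varphi(C,C')\,\nu_k(dC')\,\nu_k(dC)\le(1+kb_k)\int h^2d\rho .
\end{align*}
The claim follows from $(\E[TS_f])^2\le\E T^2\cdot\V S_f$.
\end{proof}

\section{Normal approximation of component counts}\label{s:normal}

\begin{theorem}\label{t:BE}
There is a constant $c$, depending only on $k$ and $m$, such that every score $f$ of order $k$ with $\V S_f>0$ satisfies
\[
d_K\big(\widehat{S_f},N\big)\le c\,(\V S_f)^{-3/2}\int|f|\,d\rho .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t1}]
Take $f(C)=\I\{|C|=k,\ \min C\in W\}$. By \eqref{root}, both $\int|f|\,d\rho$ and $\int f^2d\rho$ equal $\rho_0(|C|=k)\lambda_d(W)>0$. Now combine Proposition \ref{p:lower} with Theorem \ref{t:BE}.
\end{proof}

The same argument applies to $f(C)=a(C)\I\{\min C\in W\}$ whenever $a$ is bounded and translation invariant, vanishes for $|C|>k$, and has $\int a^2d\rho_0>0$. This gives \cite[Theorem 8.4]{LNS}, on linear combinations of counts of isomorphism types, again without the decay condition.

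Theorem \ref{t:BE} rests on the next lemma, which concerns the entire function $Z(z):=\E e^{zS_f}$.

\begin{lemma}\label{l:key}
There are $\delta,c_1>0$, depending only on $k$ and $m$, such that for every score $f$ of order $k$ and all complex $z$ with $|z|\le\delta$,
\[
|Z'(z)|\le L\,|Z(z)|,\qquad\text{where }L:=c_1\int|f|\,d\rho .
\]
\end{lemma}

\begin{proof}
Put $K:=4e^{2m}$ and choose $\delta\in(0,1]$ with $\exp(2\delta b_kK^k)\le3/2$. Fix $z$ with $|z|\le\delta$ and let $g:=e^{zf}-1$, so that $|g|\le2\delta$. For disjoint finite sets $A,B\subset\R^d$ define
\begin{equation}\label{F1}
F(A,B):=\E\Big[\I\{\partial A=\emptyset\}\prod_{C:\,C\cap\partial B=\emptyset}e^{zf(C)}\Big].
\end{equation}
Thus the points of $A$ must have no neighbours in $\eta$, and components adjacent to $B$ are not counted. Conditioning on $\Gamma$ gives the second form
\begin{equation}\label{F2}
F(A,B)=\E\Big[\bphi(A,\eta)\prod_C\big(1+g(C)\bphi(B,C)\big)\Big].
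\end{equation}
We have $F(\emptyset,\emptyset)=Z(z)$ and $|F(A,B)|\le\E e^{\eta(W)}$. Hence
\[
M:=\sup_{A,B}\frac{|F(A,B)|}{K^{|A|}\,2^{|B|}}<\infty .
\]
We show that only the pair $(\emptyset,\emptyset)$ matters in this supremum. Let $x\notin A\cup B$.

\smallskip
\emph{A point in the first argument.} Consider \eqref{F1} for $F(A\cup x,B)$. On the event $\{\partial x=\emptyset\}$ we may replace $\partial B$ by $\partial(B\cup x)$ in the product. Having done so, insert
\[
\I\{\partial x=\emptyset\}=\sum_{j\ge0}\frac{(-1)^j}{j!}\sideset{}{^{\ne}}\sum_{y\in\eta^j}\I\{y_1,\dots,y_j\in\partial x\}
\]
and apply \eqref{mecke} to each term. This is allowed since $2^{|\partial x|}e^{\eta(W)}$ is integrable. Each added point $y_i$ must be adjacent to $x$ and not to $A$, which has probability $\varphi(x-y_i)\bphi(A,y_i)$. On this event, the components of $\Gamma(\eta\cup\{y_1,\dots,y_j\})$ that are not adjacent to $B\cup x$ are precisely the components of $\Gamma$ that are not adjacent to $B\cup\{x,y_1,\dots,y_j\}$. The edges among the added points are independent of $\eta$ and of all edges meeting $\eta$. Therefore
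\[
F(A\cup x,B)=\sum_{j\ge0}\frac{(-1)^j}{j!}\int F\big(A,B\cup\{x,y_1,\dots,y_j\}\big)\prod_{i=1}^j\varphi(x-y_i)\bphi(A,y_i)\,\lambda^j(dy),
\]
and so
\begin{equation}\label{stepA}
|F(A\cup x,B)|\le MK^{|A|}2^{|B|+1}\sum_{j\ge0}\frac{(2m)^j}{j!}=\tfrac12\,MK^{|A|+1}2^{|B|}.
\end{equation}

\emph{A point in the second argument.} In \eqref{F2} for $F(A,B\cup x)$, write each factor as
\[
\big(1+g(C)\bphi(B,C)\big)-g(C)\bphi(B,C)\varphi(x,C)
\]
and multiply out. The moduli of the resulting terms add up to at most $5^{\eta(W)}$. Apply Lemma \ref{l:mecke} to the components $C_1,\dots,C_j$ at which the second summand is chosen. With $U=C_1\cup\dots\cup C_j$ this gives
\[
F(A,B\cup x)=\sum_{j\ge0}\frac{(-1)^j}{j!}\int F(A\cup U,B)\prod_{i<l}\bphi(C_i,C_l)\prod_{i=1}^jg(C_i)\bphi(A\cup B,C_i)\varphi(x,C_i)\,d\nu_k^j .
\]
(In both expansions the sets involved are disjoint almost everywhere.) Since $|U|\le kj$, \eqref{contact} and the choice of $\delta$ yield
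\begin{equation}\label{stepB}
|F(A,B\cup x)|\le MK^{|A|}2^{|B|}\sum_{j\ge0}\frac{(2\delta b_kK^k)^j}{j!}\le\tfrac34\,MK^{|A|}2^{|B|+1}.
\end{equation}

By \eqref{stepA} and \eqref{stepB} we have $M\le\max\{|Z(z)|,\frac34M\}$. As $M$ is finite, $M\le|Z(z)|$. Finally, Lemma \ref{l:mecke} gives
\[
Z'(z)=\E\sum_Cf(C)e^{zf(C)}e^{zS_f(\Gamma-C)}=\int f(C)e^{zf(C)}F(C,\emptyset)\,\nu_k(dC).
\]
Here $|F(C,\emptyset)|\le K^k|Z(z)|$ and $\nu_k\le e^{km}\rho$, so the lemma holds with $c_1=e^{1+km}K^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:BE}]
We have $Z(0)=1$, and a zero of $Z$ would be a pole of $Z'/Z$. By Lemma \ref{l:key}, $\psi:=\log Z$ is therefore holomorphic on $\{|z|<\delta\}$, with $|\psi'|\le L$. Cauchy's estimates give
\[
s^2:=\V S_f=\psi''(0)\le L/\delta,\qquad|\psi'''(z)|\le8L/\delta^2\quad\text{for }|z|\le\delta/2 .
\]
Put $\gamma:=4L/(3\delta^2s^3)$ and $u:=1/(4\gamma)$. The bound on $s^2$ implies $u\le\delta s/2$. So for $|t|\le u$, Taylor's formula for $\psi(it/s)$ shows that the characteristic function $\chi$ of $\widehat{S_f}$ satisfies
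\[
\chi(t)=e^{-t^2/2+R(t)},\qquad|R(t)|\le\gamma|t|^3\le t^2/4 .
\]
Hence $|\chi(t)-e^{-t^2/2}|\le\gamma|t|^3e^{-t^2/4}$. Esseen's smoothing inequality \cite[Section XVI.3, Lemma 2]{Feller}, valid for every centred random variable and every $u>0$, is the first inequality in
\[
d_K\big(\widehat{S_f},N\big)\le\frac1\pi\int_{-u}^u\frac{|\chi(t)-e^{-t^2/2}|}{|t|}\,dt+\frac{24}{\pi\sqrt{2\pi}\,u}
\le15\gamma=\frac{20L}{\delta^2s^3}.\qedhere
\]
\end{proof}

\section{Total number of components}\label{s:total}

Let $a\colon\bC\to[-1,1]$ be measurable and translation invariant. For a convex body $W$ consider either of the two scores
\[
a_W(C):=a(C)\I\{C\subset W\}\qquad\text{or}\qquad a_W(C):=a(C)\I\{\min C\in W\}.
\]
Theorem \ref{t2} is the case $a\equiv1$ of the following result, with the first choice.

\begin{theorem}\label{t:total}
Assume that $\int a^2d\rho_0>0$. As $r(W)\to\infty$, the ratio $\V S_{a_W}/\lambda_d(W)$ converges to a number $\sigma^2(a)\in(0,\infty)$, which is the same for both choices, and $\widehat{S_{a_W}}$ converges in distribution to $N$.
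\end{theorem}

The proof needs a variance formula. Its argument is a simple instance of the spatial Markov property of the RCM; compare \cite{CL}. For $C\in\bC$, let $\mathcal N_C$ be the set of finite components of $\Gamma-\partial C$ that are not components of $\Gamma$. Let $\mathcal O_C$ be the set of finite components of $\Gamma$ that are not components of $\Gamma-\partial C$. Each member of $\mathcal O_C$ contains a point of $\partial C$, and each member of $\mathcal N_C$ contains a neighbour of such a point. By \eqref{mecke}, with degrees taken in $\Gamma$,
\begin{equation}\label{change}
\E\big(|\mathcal N_C|+|\mathcal O_C|\big)\le\E\sum_{y\in\partial C}(1+\deg y)\le m(1+m)|C|.
\end{equation}
For bounded $f$ we may thus define $D_Cf:=\sum_{H\in\mathcal N_C}f(H)-\sum_{H\in\mathcal O_C}f(H)$.

\begin{lemma}\label{l:var}
Every score $f$ satisfies $\V S_f=\int f(C)\big(f(C)+\E D_Cf\big)\,\rho(dC)$.
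\end{lemma}

\begin{proof}
By Lemma \ref{l:mecke}, $\E S_f^2=\int f(C)\,\E[\bphi(C,\eta)(f(C)+S_f)]\,\nu(dC)$. The graph $\Gamma-\partial C$ is independent of $\partial C$, so
\[
\E[\bphi(C,\eta)S_f]=\E\big[\I\{\partial C=\emptyset\}S_f(\Gamma-\partial C)\big]=p(C)\,\E S_f(\Gamma-\partial C)=p(C)\big(\E S_f+\E D_Cf\big).
\]
It remains to subtract $(\E S_f)^2=\E S_f\int f\,d\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:total}]
By Lemma \ref{l:var}, \eqref{root} and stationarity,
\[
\V S_{a_W}=\int_Wv(W-x)\,dx,\qquad v(V):=\int a_V(C)\big(a_V(C)+\E D_Ca_V\big)\,\rho_0(dC).
\]
By \eqref{change}, the integrand in $v(V)$ is at most $(1+m+m^2)|a(C)|\,|C|$ in modulus, and this bound is $\rho_0$-integrable. Let $B_R$ be the ball of radius $R$ about the origin. Almost surely, $C$ and the finitely many members of $\mathcal N_C\cup\mathcal O_C$ lie in $B_R$ for large $R$. By dominated convergence,
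\[
\lim_{R\to\infty}\sup_{V\supset B_R}|v(V)-\sigma^2(a)|=0,\qquad\text{where }\sigma^2(a):=\int a(C)\big(a(C)+\E D_Ca\big)\,\rho_0(dC).
\]
Translate $W$ so that it contains $B_{r(W)}$. For $R<r(W)$, convexity gives $(1-R/r(W))W+B_R\subset W$. So the points $x$ with $W-x\supset B_R$ make up a fraction at least $(1-R/r(W))^d$ of $W$. As $v$ is bounded, we conclude that
\begin{equation}\label{limit}
\lim_{r(W)\to\infty}\frac{\V S_{a_W}}{\lambda_d(W)}=\sigma^2(a)\le(1+m+m^2)\int|a(C)|\,|C|\,\rho_0(dC).
\end{equation}
The assumption $\int a^2d\rho_0>0$ has not been used so far. With it, Proposition \ref{p:lower} for the second choice of $a_W$ shows that $\sigma^2(a)\ge(1+kb_k)^{-1}\int_{\{|C|\le k\}}a^2d\rho_0>0$ for large $k$.

Now let $a^k:=a\I\{|C|\le k\}$. The triangle inequality in $L^2(\BP)$ and \eqref{limit} give
\[
|\sigma(a)-\sigma(a^k)|\le\sigma(a-a^k)\to0\qquad\text{as }k\to\infty .
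\]
Put $X_W:=(S_{a_W}-\E S_{a_W})/\sqrt{\lambda_d(W)}$, and define $X_W^k$ in the same way from $a^k$. Fix $k$ so large that $\sigma(a^k)>0$. Since $\int|a^k_W|\,d\rho\le\beta\lambda_d(W)$, Theorem \ref{t:BE} and \eqref{limit} show that $X_W^k$ converges in distribution to $\sigma(a^k)N$. Moreover $\E(X_W-X_W^k)^2\to\sigma^2(a-a^k)$. Hence, for $t\in\R$,
\[
\limsup_{r(W)\to\infty}\big|\E e^{itX_W}-e^{-t^2\sigma^2(a^k)/2}\big|\le|t|\,\sigma(a-a^k).
\]
Letting $k\to\infty$ shows that $X_W$ converges in distribution to $\sigma(a)N$. Together with \eqref{limit}, this is the assertion.
\end{proof}

The relation $\sigma^2(1)=\lim_k\sigma^2(\I\{|C|\le k\})$ just obtained is the formula for the limiting variance in \cite[Theorem 9.1]{LNS}. One may also take for $a$ a linear combination of indicators of distinct isomorphism types that occur in $\Gamma$. By polarization and the Cram\'er--Wold device, Theorem \ref{t:total} then yields the multivariate central limit theorem \cite[Theorem 8.1]{LNS}, together with the existence and positive definiteness of the asymptotic covariance matrix.

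\begin{thebibliography}{99}\small

\bibitem{BM} T.~van de Brug and R.~Meester (2004). On central limit theorems in the random connection model. \emph{Physica A} \textbf{332}, 263--278.

\bibitem{CT} V.~H. Can and K.~D. Trinh (2022). Random connection models in the thermodynamic regime: central limit theorems for add-one cost stabilizing functionals. \emph{Electron. J. Probab.} \textbf{27}, no.~36, 1--40.

\bibitem{CL} M.~Chebunin and G.~Last (2024). On the uniqueness of the infinite cluster and the cluster density in the Poisson driven random connection model. arXiv:2403.17762.

\bibitem{DF} D.~Dereudre and D.~Flimmel (2024). Non-hyperuniformity of Gibbs point processes with short-range interactions. \emph{J. Appl. Probab.} \textbf{61}.

\bibitem{Feller} W.~Feller (1971). \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley.

\bibitem{Ginibre} J.~Ginibre (1967). Rigorous lower bound on the compressibility of a classical system. \emph{Phys. Lett. A} \textbf{24}, 223--224.

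\bibitem{HHO} N.~Heerten, C.~Hirsch and M.~Otto (2023). Cumulant method for weighted random connection models. arXiv:2311.00600.

\bibitem{IS} D.~Iagolnitzer and B.~Souillard (1979). Lee--Yang theory and normal fluctuations. \emph{Phys. Rev. B} \textbf{19}, 1515--1518.

\bibitem{Jansen} S.~Jansen (2018). Cluster expansions for Gibbs point processes. arXiv:1807.10725.

\bibitem{LNS} G.~Last, F.~Nestmann and M.~Schulte (2021). The random connection model and functions of edge-marked Poisson processes: second order properties and normal approximation. \emph{Ann. Appl. Probab.} \textbf{31}, 128--168. Theorem numbers refer to arXiv:1808.01203 (August 2018).

\bibitem{LP} G.~Last and M.~Penrose (2017). \emph{Lectures on the Poisson Process}. Cambridge University Press.

\bibitem{LPRS} J.~L. Lebowitz, B.~Pittel, D.~Ruelle and E.~R. Speer (2014). Central limit theorems, Lee--Yang zeros, and graph-counting polynomials. arXiv:1408.4153.

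\bibitem{LiuP} Q.~Liu and N.~Privault (2023). Normal approximation of subgraph counts in the random-connection model. arXiv:2301.12145.

\bibitem{Pen91} M.~D. Penrose (1991). On a continuum percolation model. \emph{Adv. in Appl. Probab.} \textbf{23}, 536--556.

\bibitem{Pen03} M.~D. Penrose (2003). \emph{Random Geometric Graphs}. Oxford University Press.

\bibitem{Ruelle} D.~Ruelle (1969). \emph{Statistical Mechanics: Rigorous Results}. Benjamin.

\bibitem{TY} T.~Trauthwein and J.~E. Yukich (2026). Second-order Poincar\'e inequalities and localization on the Poisson space. arXiv:2605.23292.

\end{thebibliography}

\end{document}
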